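\documentclass[11pt]{report}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=\arabic*)}

\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\x}{\times}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
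\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Extending finite subgroups of the\\ Morava stabilizer groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

\section*{The stabilizer groups and the extension problem}

Fix a prime $p$, an integer $n\ge1$ and a unit $u\in\Z_p^\x$, and put $\varpi=pu$. Write $\D_n$ for the central division algebra of invariant $1/n$ over $\Q_p$, and $v:\D_n^\x\to\frac1n\Z$ for its valuation, with $v(p)=1$. The classical and the extended Morava stabilizer groups are
\[
 \Sb_n=\ker v \qquad\text{and}\qquad \G_n(u)=\D_n^\x/\gen{\varpi},
\]
and $v$ induces an exact sequence
\[
 1\longrightarrow\Sb_n\longrightarrow\G_n(u)\longrightarrow\Z/n\longrightarrow1 .
\]
Call a subgroup of $\D_n^\x$ \emph{admissible} if it contains $\gen\varpi$ with finite index. The admissible subgroups are the preimages of the finite subgroups of $\G_n(u)$, and this correspondence respects conjugacy. If $H\subset\Sb_n$ is finite, an \emph{extension of $H$ by $\Z/n$} is an admissible group $E$ with $E\cap\Sb_n=H$ and $v(E)=\frac1n\Z$. Its image in $\G_n(u)$ has order $n|H|$.

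Bujard's thesis \cite{Bu} studies these extensions for maximal $H$. It culminates in three theorems which give existence criteria and count conjugacy classes. The purpose of this text is to give them a short proof.

\section*{Motivation}

The group $\Sb_n$ consists of the automorphisms of a formal group law of height $n$ over $\overline{\F}_p$, and the quotient $\Z/n$ above is $\Gal(\F_{p^n}/\F_p)$. The $K(n)$-local sphere is the homotopy fixed point spectrum for the action of $\G_n(1)$ on Lubin--Tate theory \cite{DH}, and one tries to resolve it by the fixed point spectra of finite subgroups, as in \cite{GHMR}. For this one needs to know which finite subgroups of $\Sb_n$ can be enlarged so as to cover the Galois group. The survey \cite{BB} describes this context and refers to \cite{Bu} for the extension problem.

\section*{Overview}

Let $k\ge0$ be the largest integer such that $\phi(p^k)$ divides $n$, where $\phi$ is Euler's function. If $k\ge1$, then $n=(p-1)p^{k-1}m$ with $m$ prime to $p$. The letter $\alpha$ denotes an integer with $0\le\alpha\le k$, and $\alpha\ge1$ if $p=2$. We put $n_\alpha=n/\phi(p^\alpha)$.

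Chapter \ref{ch:S} recalls, with proof, the maximal finite subgroups of $\Sb_n$. Their isomorphism types were found by Hewett \cite{He1}, using Amitsur's work \cite{Am}. Their conjugacy classes are treated in \cite{He2} and, with corrections, in \cite{Bu}.

To state the main results, choose a cyclic subgroup $F_0\subset\Sb_n$ of order $p^\alpha(p^{n_\alpha}-1)$. It generates a maximal subfield $L=\Q_p(F_0)$ of $\D_n$, whose Galois group $G$ over $\Q_p$ is abelian. Write $G=G_p\x G_{p'}$ for the decomposition into a $p$-part and a part prime to $p$. Let $A$ be the largest admissible subgroup of $L^\x$; it is called $\widetilde{F_1}$ in \cite{Bu}. For $W\subset G$, an \emph{extension of $A$ by $W$} is a subgroup $E\subset\D_n^\x$ which normalizes $L$, meets $L^\x$ in $A$, and induces the group $W$ on $L$. Chapters \ref{ch:crit} and \ref{ch:main} prove the following statements, which are theorems 4.13, 4.27 and 4.28 of \cite{Bu}.

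\begin{nntheorem}
Let $p>2$. Up to conjugation, $A$ has exactly one extension by $G_{p'}$ and at most one by $G$. The latter exists if and only if either $\alpha\le1$, or
\[
 \alpha=k\ge2\qquad\text{and}\qquad u\notin\mu(\Q_p)\x(1+p^2\Z_p).
\]
\end{nntheorem}

\begin{nntheorem}
Let $p=2$. Up to conjugation, $A$ has exactly one extension by $G_{2'}$, and the number of its extensions by $G$ is
\[
 \begin{cases}
  \gcd(2,n)&\text{if }\alpha=1,\\
  1&\text{if }\alpha=k=2\text{ and }u\equiv\pm1\bmod8,\\
  2&\text{if }\alpha=k=2\text{ and }u\equiv\pm3\bmod8,\\
  0&\text{otherwise.}
 \end{cases}
\]
\end{nntheorem}

\begin{nntheorem}
Let $p=2$ and $n=2m$ with $m$ odd. If $u\equiv\pm1\bmod8$, a subgroup $T_{24}\x C_{2^m-1}$ of $\Sb_n$ has exactly one extension by $\Z/n$ up to conjugation, and this is a maximal finite subgroup of $\G_n(u)$. If $u\equiv\pm3\bmod8$, neither $T_{24}\x C_{2^m-1}$ nor $Q_8\x C_{2^m-1}$ has an extension by $\Z/n$.
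\end{nntheorem}

In the first two theorems the counts are the same for conjugation by $L^\x$ and by $\D_n^\x$.

We keep Bujard's starting point, which is to compare $H^2(G,A)$ with $H^2(G,L^\x)$. Behrens and Hopkins \cite[sections 3 and 4]{BH} had used the normalizer of $L$ in a similar way to construct Hewett's groups. The proof in \cite{Bu}, which is the only one we know, first determines $A$ through explicit expansions of cyclotomic units. It then computes the cohomology of a series of subquotients of $G$, and assembles the results by spectral sequences and norm residue symbols. Two observations make these steps unnecessary.
\begin{itemize}
\item The value group of an extension is cyclic. This forces $G_p$ to be cyclic, which disposes of every case with $2\le\alpha<k$, and of every case with $p=2$ and $\alpha\ge3$.
\item By its very definition, $A$ has quotient $L^\x/A\cong\Z_p^n$. So only $p$-primary cohomology matters. When $G_p$ is cyclic, this is governed by the fixed group $A^G=\mu(\Q_p)\x\gen\varpi$, which is known without computing $A$.
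\end{itemize}
The outcome is one criterion for all $p$ and $\alpha$ (theorem \ref{th:crit}), from which the first two theorems are read off. The third follows from the second by passing to a subgroup of index $3$.

Chapter \ref{ch:Zn} is a complement, and the three theorems do not depend on it. It translates them into a statement on extensions by $\Z/n$. For $p=2$ and $4\mid n$ the translation shows that there are further extensions, not covered by the three theorems, and we determine these too. Below, $H_\alpha$ is the maximal finite subgroup of $\Sb_n$ with Sylow $p$-subgroup $C_{p^\alpha}$.

\begin{nntheorem}
Let $p=2$, $k\ge3$ and $\alpha\ge2$. Then $H_\alpha$ has an extension by $\Z/n$ if and only if $u\equiv\pm1\bmod8$ and either $\alpha=2$ or $\alpha=k=3$. There is one conjugacy class of extensions if $k=3$, and there are two if $k\ge4$.
\end{nntheorem}

No result of \cite{Bu} is assumed. The textbook facts that we use are stated in appendix \ref{app}. We do not revisit the results of \cite{Bu} on non-maximal $F_0$, or its tables for $n=2$.

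\chapter{On the finite subgroups of $\Sb_n$}\label{ch:S}

Every finite subgroup of $\D_n^\x$ lies in $\Sb_n$. We write $S_n$ for the kernel of the reduction map $\Sb_n\to\F_{p^n}^\x$; it is a pro-$p$ group. The arguments of this chapter condense those of \cite[chapter 1]{Bu}. Only section \ref{sec:p} is needed for the first two theorems of the introduction.

\section{Finite $p$-subgroups}\label{sec:p}

Let $\Hq$ be the $\Q_2$-algebra generated by $i,j$ with $i^2=j^2=-1$ and $ij=-ji$. It is the division algebra of invariant $1/2$.

\begin{lemma}\label{lem:p}
If $\D_n^\x$ has a finite $p$-subgroup $P$ which is not cyclic, then $p=k=2$ and $P\cong Q_8$.
\end{lemma}

\begin{proof}
Abelian subgroups of $P$ lie in subfields, so they are cyclic. By \ref{A:group}, $p=2$ and $P$ is generalized quaternion. A subgroup $Q_8$ of $P$ spans a copy of $\Hq$, so $\D_n=\Hq\otimes\Delta$ with $\Delta$ of degree $n/2$. The Brauer class of $\D_n$ has order $n$ and is killed by $\operatorname{lcm}(2,n/2)$. Hence $n/2$ is odd, that is, $k=2$. Then $\phi(8)\nmid n$, so there is no element of order $8$, and $P\cong Q_8$.
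\end{proof}

\begin{notation}\label{not:Q}
Let $p=2$ and $n=2m$ with $m$ odd. Then $\D_n=\Hq\otimes\Delta$, where $\Delta$ is the division algebra of invariant $\frac1n-\frac12$, which has degree $m$. In $\Hq^\x$ we have
\[
 Q=\gen{i,j}\cong Q_8,\qquad T=Q\cup\{\tfrac12(\pm1\pm i\pm j\pm ij)\}\cong T_{24}.
\]
The elements of $T\setminus Q$ are the half sums of the systems of representatives of $Q/\{\pm1\}$. Thus whatever normalizes $Q$ in $\D_n^\x$ also normalizes $T$; an example is $1+i$. The group $T$ permutes the three cyclic subgroups of order $4$ of $Q$ transitively.

By \ref{A:div} we can choose in $\Delta^\x$ a cyclic group $Z$ of order $2^m-1$, and an element $\xi$ with $\xi^m=\varpi$ which induces a generator of $\Gal(\Q_2(Z)/\Q_2)$. We put $H_Q=T\x Z$.
\end{notation}

\section{The maximal classes}

\begin{theorem}\label{th:S}
For each $\alpha$ there is a subgroup $H_\alpha$ of $\Sb_n$ of the form
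\[
 H_0=C_{p^n-1},\qquad H_\alpha=C_{p^\alpha}\rtimes C_{(p^{n_\alpha}-1)(p-1)}\quad(\alpha\ge1),
\]
in which the centralizer of $C_{p^\alpha}$ is cyclic of order $p^\alpha(p^{n_\alpha}-1)$. A finite subgroup with Sylow $p$-subgroup $C_{p^\alpha}$, respectively $Q_8$, is conjugate in $\Sb_n$ to a subgroup of $H_\alpha$, respectively $H_Q$.

Unless $p=k=2$, the $H_\alpha$ represent the distinct classes of maximal finite subgroups. If $p=k=2$, these classes are represented by $H_Q$ and $H_1$ for $n>2$, and by $H_Q$ alone for $n=2$.
\end{theorem}

\begin{proof}
A finite subgroup $H$ has the normal Sylow subgroup $P=H\cap S_n$. An isomorphism between two finite $p$-subgroups extends to the algebras that they span, so they are conjugate in $\D_n^\x$ by the Skolem--Noether theorem. They are even conjugate in $\Sb_n$, because the normalizer of $P$ has an element of valuation $1/n$. Indeed, for $P=C_{p^\alpha}$ the centralizer algebra has ramification index $\phi(p^\alpha)n_\alpha=n$ over $\Q_p$, and for $P=Q$ we have $v(1+i)=\frac12$ and $v(\xi)=\frac1m$.

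So fix $P$, and let $N$ and $C$ be its normalizer and centralizer in $\Sb_n$. By the Schur--Zassenhaus theorem, $N\cap S_n$ has a complement $R$ in $N$, which is cyclic, and $H$ is conjugate in $N$ to a subgroup of $P\rtimes R$. The order of $R$ is the product of the prime-to-$p$ parts of the orders of $C$ and $N/C$.

For $P=C_{p^\alpha}$, the centralizer algebra has residue field $\F_{p^{n_\alpha}}$, so $|R\cap C|=p^{n_\alpha}-1$. Moreover $N/C=\Aut(P)$: each automorphism is induced by an element of $\D_n^\x$, whose valuation can be corrected within the centralizer. This gives $H_\alpha=P\rtimes R$. For $P=Q$, the centralizer algebra $\Delta$ has residue field $\F_{2^m}$, and $|\Aut(Q)|=24$. So $|R|$ divides $3(2^m-1)$, and $H_Q$ attains this bound.

It remains to compare these groups. When $p=2$, every maximal finite subgroup contains $-1$. The number $|R|$ decreases strictly with $\alpha$, so no $H_\alpha$ is conjugate into another. If $p=k=2$, then $H_2\cong\gen i\x Z\subset H_Q$, while $H_1=C_{2(2^{2m}-1)}$ embeds in $H_Q$ exactly when $m=1$.
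\end{proof}

\begin{remark}
The statement of \cite[theorem 1.35]{Bu} should be read with the familiar exception $C_6\subset T_{24}$ for $n=p=2$.
\end{remark}

\chapter{A norm criterion for extensions}\label{ch:crit}

We fix $\alpha$ and a cyclic subgroup $F_0\subset\Sb_n$ of order $p^\alpha(p^{n_\alpha}-1)$. Such a group exists, and is unique up to conjugation, because the corresponding cyclotomic field $L=\Q_p(F_0)$ has degree $n$. By \ref{A:field},
\[
 \mu(L)=F_0,\qquad v(L^\x)=\tfrac1{\phi(p^\alpha)}\Z,\qquad G=\Gal(L/\Q_p)\cong(\Z/p^\alpha)^\x\x\Z/n_\alpha ,
\]
the first factor being the inertia group. The normalizer $\Nc$ of $L$ in $\D_n^\x$ is also that of $F_0$, and $\Nc/L^\x=G$.

\section{The group $A$}

Define
\[
 A=\{a\in L^\x\mid a^s\in\gen\varpi\text{ for some }s\ge1\},\qquad M=L^\x/A,\qquad B=\mu(\Q_p)\x\gen\varpi .
\]

\begin{lemma}\label{lem:A}
The group $A$ is $G$-stable and is the largest admissible subgroup of $L^\x$. We have
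\[
 M\cong\Z_p^n,\qquad A\cap\Sb_n=F_0,\qquad A^G=B.
\]
\end{lemma}

\begin{proof}
By \ref{A:field}, $L^\x/\gen\varpi$ is a profinite abelian group with an open subgroup $\Z_p^n$. It is therefore the product of $\Z_p^n$ and a finite group. The latter is its torsion subgroup $A/\gen\varpi$, which proves the claims on $A$ and $M$. An element of $A$ of valuation $0$ is a root of unity. If $a\in A\cap\Q_p$, this applies to $a\varpi^{-v(a)}$, so $a\in B$.
\end{proof}

Put $r=[A:F_0\gen\varpi]=[v(A):\Z]$, a divisor of $\phi(p^\alpha)$. An admissible group $E$ with $F_0\subset E\subset\Nc$ meets $L^\x$ inside $A$. Therefore
\begin{equation}\label{eq:count}
 [E:F_0\gen\varpi]\le rn,\quad\text{with equality if and only if $E$ is an extension of $A$ by $G$.}
\end{equation}

\section{An obstruction from the valuation}

\begin{lemma}\label{lem:pel}
Unless $p=k=\alpha=2$, every element $y\in\Nc$ of $p$-power order lies in $F_0$.
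\end{lemma}

\begin{proof}
Being a unit, $y$ acts trivially on the residue field of $\D_n$, which is commutative. Hence it fixes the elements of $F_0$ of order prime to $p$. If it also fixes $\zeta_{p^\alpha}$, it centralizes $L$ and so lies in $\mu(L)=F_0$. If not, $\gen{\zeta_{p^\alpha},y}$ is a nonabelian finite $p$-group. Then $p=k=2$ by lemma \ref{lem:p}, and $\alpha=2$ because $-1$ is central.
\end{proof}

\begin{corollary}\label{cor:cyc}
If $A$ has an extension $E$ by $G$, then $G_p$ is cyclic.
\end{corollary}

\begin{proof}
If $p=k=2$, then $G_p$ has order $2$. Otherwise lemma \ref{lem:pel} shows that the image of the finite group $E\cap\Sb_n$ in $G$ has order prime to $p$. Thus $G_p=G/G_{p'}$ is a quotient of $E/(E\cap\Sb_n)\cong v(E)$, which is cyclic.
\end{proof}

\section{Reduction to a cyclic extension of $\Q_p$}

Extensions of $A$ by $W\subset G$ correspond, through $E\mapsto E/A$, to splittings over $W$ of
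\begin{equation}\label{eq:ext}
 1\longrightarrow M\longrightarrow\Nc/A\longrightarrow G\longrightarrow1 .
\end{equation}
So they exist when the class of \eqref{eq:ext} vanishes in $H^2(W,M)$, and only then. In that case their $L^\x$-conjugacy classes are in bijection with $H^1(W,M)$. Since $M\cong\Z_p^n$, these two cohomology groups are $p$-groups killed by $|W|$. We obtain at once:

\begin{proposition}\label{prop:pprime}
The group $A$ has an extension by $G_{p'}$, unique up to conjugation by $L^\x$.\qed
\end{proposition}

Let $K=L^{G_{p'}}$. Its degree $q=|G_p|$ over $\Q_p$ is the largest power of $p$ dividing $n$.

\begin{theorem}\label{th:crit}
The group $A$ has an extension by $G$ if and only if
\[
 G_p\text{ is cyclic}\qquad\text{and}\qquad B\text{ maps onto }\Q_p^\x/N_{K/\Q_p}(K^\x).
\]
The number of $L^\x$-conjugacy classes of extensions is then
\[
 \nu=\frac1q\,[B:N_{K/\Q_p}(A\cap K)].
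\]
In particular $\nu=1$ if $p>2$, and $\nu\le\gcd(2,n)$ if $p=2$.
\end{theorem}

\begin{proof}
By corollary \ref{cor:cyc} we may assume that $G_p$ is cyclic. Hilbert's theorem 90 gives an exact sequence
\[
 0\longrightarrow H^1(G,M)\longrightarrow H^2(G,A)\overset{\iota}{\longrightarrow}H^2(G,L^\x)\longrightarrow H^2(G,M).
\]
The class of $\Nc$ generates $H^2(G,L^\x)$ by \ref{A:coh}, and it maps to the class of \eqref{eq:ext}. So an extension exists if and only if $\iota$ is onto, and then $\nu=|\ker\iota|$.

The kernel and cokernel of $\iota$ are $p$-groups, so we may replace $\iota$ by its $p$-primary part. For any $G$-module $X$, the $p$-primary part of $H^2(G,X)$ is
\[
 H^2(G_p,X^{G_{p'}})=X^G/N_{G_p}(X^{G_{p'}}),
\]
naturally in $X$ (see \ref{A:group}). Since $A^G=B$, the $p$-primary part of $\iota$ is the map induced by inclusion
\[
 B/N_{K/\Q_p}(A\cap K)\longrightarrow\Q_p^\x/N_{K/\Q_p}(K^\x).
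\]
Its target has order $q$, which proves the criterion and the formula. Finally $N_{K/\Q_p}(A\cap K)$ contains $B^q$, and $[B:B^q]=q\cdot\gcd(q,|\mu(\Q_p)|)$.
\end{proof}

\chapter{On the three extension theorems}\label{ch:main}

We keep the notation of chapter \ref{ch:crit}. The statements on $G_{p'}$ in the introduction are proposition \ref{prop:pprime}. For the rest we need the $p$-part of $G$.

If $\alpha\le1$, the inertia group has order prime to $p$. Then $K$ is unramified, $G_p$ is cyclic, and $\varpi$ generates $\Q_p^\x/N_{K/\Q_p}(K^\x)$. So \emph{an extension of $A$ by $G$ exists whenever $\alpha\le1$}. If $\alpha\ge2$, then
\begin{equation}\label{eq:Gp}
 G_p\cong\begin{cases}
  C_{p^{\alpha-1}}\x C_{p^{k-\alpha}}&\text{if }p>2,\\
  C_2\x C_{2^{\alpha-2}}\x C_{2^{k-\alpha}}&\text{if }p=2.
 \end{cases}
\end{equation}

\section{Extensions of $A$ for $p>2$}

\begin{theorem}\label{th:odd}
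Let $p>2$. An extension of $A$ by $G$ exists if and only if either $\alpha\le1$, or $\alpha=k\ge2$ and $u\notin\mu(\Q_p)\x(1+p^2\Z_p)$. It is unique up to conjugation by $L^\x$.
\end{theorem}

\begin{proof}
Uniqueness is part of theorem \ref{th:crit}, and we may assume $\alpha\ge2$. By \eqref{eq:Gp}, $G_p$ is cyclic exactly when $\alpha=k$. In this case $K$ is the subfield of degree $q=p^{k-1}>1$ of $\Q_p(\zeta_{p^k})$. The number $p$ is the norm of $1-\zeta_{p^k}$, hence a norm from $K$. The elements of $\mu(\Q_p)$ are $q$-th powers, hence norms as well. So $\Q_p^\x/N_{K/\Q_p}(K^\x)$ is a nontrivial finite quotient of
\[
 \Q_p^\x/(\gen p\x\mu(\Q_p))\cong1+p\Z_p\cong\Z_p .
\]
The group $B$ maps onto it if and only if the image of $u$ in $1+p\Z_p$ is not a $p$-th power, that is, does not lie in $1+p^2\Z_p$.
\end{proof}

\section{Extensions of $A$ for $p=2$}

Let $p=2$. When $\alpha\ge2$, we write $i$ for an element of order $4$ in $F_0$. When $u\equiv\pm1\bmod8$, we fix $t\in\Z_2^\x$ with $t^2=\pm u$.

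\begin{lemma}\label{lem:half}
Let $\alpha=k\ge2$. Then $\frac12\in v(A)$ if and only if $u\equiv\pm1\bmod8$.
\end{lemma}

\begin{proof}
If $u\equiv\pm1\bmod8$, then $(1+i)t$ has square $\pm i\varpi$, so it lies in $A$. Conversely, if $a\in A$ has valuation $\frac12$, then $a^2\in\varpi F_0$, and $\varpi$ is a square in $L(\zeta_{2^{k+1}})$. Since $n_k=m$ is odd, the quadratic subfields of this field are $\Q_2(i)$ and $\Q_2(\sqrt{\pm2})$. Hence one of $\pm u$ is a square in $\Q_2$.
\end{proof}

\begin{theorem}\label{th:two}
Let $p=2$. An extension of $A$ by $G$ exists if and only if $\alpha=1$ or $\alpha=k=2$. The number of classes, under conjugation by $L^\x$ or by $\D_n^\x$, is $2$ if $\alpha=1$ and $n$ is even, or if $\alpha=k=2$ and $u\equiv\pm3\bmod8$. It is $1$ in the other cases of existence.
\end{theorem}

\begin{proof}
For $\alpha\ge2$, \eqref{eq:Gp} shows that $G_2$ is cyclic only when $\alpha=k=2$. Then $K=\Q_2(i)$, and $-1\in B$ is not a norm from $K$. Theorem \ref{th:crit} thus gives the existence statement, and uniqueness for odd $n$. It also gives uniqueness when $\alpha=k=2$ and $u\equiv\pm1\bmod8$, since $(1+i)t\in A\cap K$ has norm $\pm\varpi\notin B^2$, so that $\nu<[B:B^2]/2=2$.

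In the two remaining cases $\nu\le2$, and it suffices to exhibit two extensions which are not conjugate in $\D_n^\x$. In both cases $v(A)=\Z$, by lemma \ref{lem:half} in the second, so $A=F_0\gen\varpi$.

Let $\alpha=1$ and $n$ be even. As in \cite[example 4.17]{Bu}, choose $\xi_\pm\in\Nc$ inducing a generator of $G$, with $\xi_\pm^n=\pm\varpi$. The elements of valuation $1/n$ of the extension $\gen{A,\xi_\pm}$ are the $\zeta\xi_\pm$ with $\zeta\in F_0$. Since $n$ is even,
\[
 (\zeta\xi_\pm)^n=N_{L/\Q_2}(\zeta)\,\xi_\pm^n=\pm\varpi .
\]
So the sign is an invariant of the conjugacy class.

Let $\alpha=k=2$ and $u\equiv\pm3\bmod8$. We may take $F_0=\gen i\x Z$, in notation \ref{not:Q}. The norms from $K$ have index $2$ and do not include $-1$, so some $z\in K$ has norm $\varpi$ or $-\varpi$. Each of $y=j$ and $y=zj$ inverts $i$, commutes with $\Delta$ and has its square in $B$. Thus $\gen{A,y,\xi}$ is an extension of $A$ by $G$. Its value group is $\frac1m\Z$ for the first choice of $y$ and $\frac1n\Z$ for the second.
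\end{proof}

\section{Extensions of groups containing $Q_8$}

\begin{theorem}\label{th:Q}
Let $p=2$ and $n=2m$ with $m$ odd. A subgroup $T_{24}\x C_{2^m-1}$ of $\Sb_n$ has an extension by $\Z/n$ if and only if $u\equiv\pm1\bmod8$. The extension is unique up to conjugation, and its image in $\G_n(u)$ is a maximal finite subgroup, of order $48m(2^m-1)$. If $u\equiv\pm3\bmod8$, a subgroup $Q_8\x C_{2^m-1}$ has no extension by $\Z/n$ either.
\end{theorem}

\begin{proof}
By theorem \ref{th:S} we may take the two subgroups to be $H_Q=T\x Z$ and $Q\x Z$. Put $F_0=\gen i\x Z$, so that $\alpha=k=2$ and $r\le2$.

For $u\equiv\pm1\bmod8$, existence comes from the elements used in \cite{Bu}. The elements $(1+i)t$ and $\xi$ commute, normalize $H_Q$, and have powers in $\gen\varpi$. So $\gen{H_Q,(1+i)t,\xi}$ is admissible, with value group $\frac12\Z+\frac1m\Z=\frac1n\Z$. As $H_Q$ is maximal finite in $\Sb_n$, this group is an extension of $H_Q$ by $\Z/n$ and is maximal among admissible groups.

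Now let $u$ be arbitrary, and let $E$ be an extension of $H_Q$ by $\Z/n$. It normalizes $Q$ and $Z$, and it permutes the three cyclic subgroups of order $4$ of $Q$, on which $T$ is already transitive. The stabilizer $E'=E\cap\Nc$ of $\gen i$ therefore satisfies
\[
 E=TE',\qquad E'\cap\Sb_n=Q\x Z,\qquad [E':F_0\gen\varpi]=6n/3=2n .
\]
By \eqref{eq:count}, $r=2$ and $E'$ is an extension of $A$ by $G$. Lemma \ref{lem:half} gives $u\equiv\pm1\bmod8$.

If $E_1$ and $E_2$ are two extensions of $H_Q$, theorem \ref{th:two} provides $g$ with $gE_1'g^{-1}=E_2'$. This $g$ normalizes $Q\x Z$, hence $Q$, hence $T$. So $gE_1g^{-1}=E_2$.

Finally, an extension $E$ of $Q\x Z$ by $\Z/n$ normalizes $T$. Then $TE$ is an extension of $H_Q$ by $\Z/n$, which forces $u\equiv\pm1\bmod8$.
\end{proof}

This completes the proof of the three theorems.

\chapter{On extensions by $\Z/n$}\label{ch:Zn}

In this complement we determine the extensions by $\Z/n$ of the groups $H_\alpha$ of theorem \ref{th:S}. We take for $F_0$ the centralizer of $C_{p^\alpha}$ in $H_\alpha$. It is characteristic in $H_\alpha$, so every extension of $H_\alpha$ lies in $\Nc$.

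\section{The value group of $A$}

The next proposition replaces the unit computations of \cite[sections 3.2--3.4]{Bu}. Its device is borrowed from the usual proof of Schinzel's theorem on abelian binomials \cite{Sc}.

\begin{proposition}\label{prop:r}
If $p>2$ and $\alpha\ge1$, then $r=p-1$. If $p=2$, then $r\le2$.
\end{proposition}

\begin{proof}
Choose an integer $g$ with $g\equiv-1\bmod p^\alpha$ and $g\equiv1\bmod(p^{n_\alpha}-1)$, and let $\tau\in G$ act on $F_0$ as the $g$-th power. For $a\in A$ and $\sigma\in G$ we have $\sigma(a)=\zeta a$ with $\zeta\in A\cap\Sb_n=F_0$. Since $G$ is abelian,
\[
 \sigma\bigl(\tau(a)a^{-g}\bigr)=\tau(\zeta a)(\zeta a)^{-g}=\tau(a)a^{-g}.
\]
So $\tau(a)a^{-g}\in\Q_p$ and $(1-g)v(a)\in\Z$. Thus $r$ divides both $\phi(p^\alpha)$ and $1-g$, and $1-g\equiv2\bmod p^\alpha$. This gives $r\mid p-1$ for odd $p$, and $r\mid2$ for $p=2$. On the other hand $v(L^\x)/v(A)$ is a finite quotient of $M\cong\Z_p^n$, so its order $\phi(p^\alpha)/r$ is a power of $p$.
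\end{proof}

\begin{corollary}\label{cor:same}
Let $p>2$, or let $p=2$ and $\alpha=1$. Up to conjugation, the extensions of $H_\alpha$ by $\Z/n$ are exactly the extensions of $A$ by $G$. They are therefore counted by theorems \ref{th:odd} and \ref{th:two}.
\end{corollary}

\begin{proof}
Here $[H_\alpha:F_0]=r$; both sides are $1$ when $\phi(p^\alpha)=1$. An extension of $H_\alpha$ by $\Z/n$ gives equality in \eqref{eq:count}, so it is an extension of $A$ by $G$. Conversely, let $E$ be an extension of $A$ by $G$, and put $E_0=E\cap\Sb_n$. Then
\[
 [E_0:F_0]\cdot[v(E):\Z]=rn.
\]
By lemma \ref{lem:pel} the Sylow $p$-subgroup of $E_0$ is $C_{p^\alpha}$, so $E_0$ is conjugate into $H_\alpha$ and $[E_0:F_0]\le r$. Hence $v(E)=\frac1n\Z$ and $E_0$ is conjugate to $H_\alpha$.
\end{proof}

\section{The remaining groups for $p=2$}

The only maximal finite subgroups not yet treated are the cyclic groups $H_\alpha=F_0$ for $p=2$, $k\ge3$ and $\alpha\ge2$. We use the norm residue symbol of \ref{A:rec}. The following lemma is standard; compare \cite[proposition 3.1]{BH}.

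\begin{lemma}\label{lem:lift}
Let $\sigma\in G$ have order $d$ and fixed field $J$, and let $a\in J^\x$. There is an $x\in\Nc$ inducing $\sigma$ with $x^d=a$ if and only if $(N_{J/\Q_p}(a),L/\Q_p)=\sigma$. Such an $x$ is unique up to conjugation by $L^\x$.
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem, $x$ exists exactly when the cyclic algebra $(L/J,\sigma,a)$ is isomorphic to the centralizer of $J$, which has invariant $1/d$. Now apply \ref{A:rec}. Two solutions differ by an element of $L^\x$ of norm $1$ to $J$, so they are conjugate by Hilbert's theorem 90.
\end{proof}

\begin{theorem}\label{th:rest}
Let $p=2$, $k\ge3$ and $\alpha\ge2$. Then $H_\alpha$ has an extension by $\Z/n$ if and only if $u\equiv\pm1\bmod8$ and either $\alpha=2$ or $\alpha=k=3$. The number of conjugacy classes is $1$ if $k=3$, and $2$ if $k\ge4$.
\end{theorem}

\begin{proof}
An extension has the form $\gen{F_0,x}$ with $x\in\Nc$ and $v(x)=1/n$. Let $x$ induce $\sigma\in G$, of order $d$ and with fixed field $J$, and put $a=x^d\in A\cap J$. Since $G$ is not cyclic, $d<n$. Proposition \ref{prop:r} then forces $v(a)=d/n=\frac12$. So $J$ is quadratic, $a^2\in\varpi\mu(J)$, and $N_{J/\Q_2}(a)=\epsilon\varpi$ with $\epsilon=\pm1$. By lemma \ref{lem:lift},
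\[
 \sigma=(\epsilon\varpi,L/\Q_2).
\]
Thus $\sigma$ is the Frobenius on the roots of unity of odd order, and it raises $\zeta_{2^\alpha}$ to the power $(\epsilon u)^{-1}$.

Conversely, suppose that this symbol has order $n/2$. By the same lemma, each element $a\in A$ of its fixed field $J$ with norm $\epsilon\varpi$ yields an extension $\gen{F_0,x}$, well defined up to conjugation. The extension determines $x$ up to $F_0$, hence $a$ up to $N_{L/J}(F_0)$. An element conjugating one extension to another lies in $\Nc$, and it acts on $a$ through $G$. So we must count the possible $a$ modulo $G$ and $N_{L/J}(F_0)$.

By \eqref{eq:Gp}, $G$ has an element of order $n/2$ only if $\alpha=2$ or $\alpha=k$.

\emph{The case $\alpha=2$.} For either sign, $\sigma$ has order $n_2=n/2$, which is even. If $\epsilon u\equiv-1\bmod4$, then $\sigma$ negates $i$ and $\sqrt{-3}$, so $J=\Q_2(\sqrt3)$. This is impossible, as neither of $\pm\varpi$ is a square in that field. So $\epsilon u\equiv1\bmod4$ and $J=\Q_2(i)$. Then $a^2\in\varpi\gen i$ makes $\varpi$ a square in $\Q_2(\zeta_8)$, whence $u\equiv\pm1\bmod8$. In that case $t^2=\epsilon u$, and the possible $a$ are the four elements $(\pm1\pm i)t$, all of norm $\epsilon\varpi$. The group $G$ acts on them through $i\mapsto-i$. The group $N_{L/J}(F_0)=\gen{i^{n/2}}$ is $\{\pm1\}$ if $k=3$, and trivial if $k\ge4$. This leaves one class, respectively two.

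\emph{The case $\alpha=k$.} Lemma \ref{lem:half} gives $u\equiv\pm1\bmod8$. The symbol has order $n/2$ exactly when $\epsilon u$ has order $2^{k-2}$ modulo $2^k$, which now means that $k=3$ and $\epsilon u\equiv-1\bmod8$. Then $J=\Q_2(\sqrt2)$ and $t^2=-\epsilon u$. The possible $a$ are $\pm t\sqrt2$. Both have norm $\epsilon\varpi$, and they are conjugate under $G$.
\end{proof}

\begin{example}
Let $p=2$, $n=4$ and $u=1$. There is an $x\in\D_4^\x$ with
\[
 x\zeta_8x^{-1}=\zeta_8^{-1},\qquad x^2=\zeta_8+\zeta_8^{-1},\qquad x^4=2 .
\]
So $\G_4(1)$ has a subgroup $C_8\rtimes C_4$ which maps onto $\Z/4$. This is consistent with theorem \ref{th:two}, because $\gen{\zeta_8,x}$ induces only a subgroup of index $2$ of $G$ on $\Q_2(\zeta_8)$.
\end{example}

\appendix
\chapter{Classical results}\label{app}

We collect the facts used in the text. All fields are finite extensions of $\Q_p$.

\begin{enumerate}[label=\textbf{A.\arabic*},ref=A.\arabic*,leftmargin=*]

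\item\label{A:div} \emph{Division algebras} \cite[sections 7, 14, 31]{Re}. Let $D$ be a central division algebra of degree $d$ over $J$. Its ramification index, its residue degree and the order of its class in $\mathrm{Br}(J)\cong\Q/\Z$ all equal $d$. A field extension $J'/J$ embeds in $D$ if and only if $[J':J]$ divides $d$. Its centralizer is then a central division algebra over $J'$, of degree $d/[J':J]$ and invariant $[J':J]\operatorname{inv}(D)$. The algebra $D$ is the tensor product of any central simple subalgebra with its centralizer. Every $J$-isomorphism between simple subalgebras extends to an inner automorphism (Skolem--Noether). If $U$ is an unramified maximal subfield and $\pi$ is any uniformizer of $J$, there is a $\xi\in D^\x$ with $\xi^d=\pi$ which normalizes $U$ and induces a generator of $\Gal(U/J)$.

\item\label{A:field} \emph{Local fields} \cite[II.5 and II.7]{Ne}. We have $\mathcal O_L^\x\cong\mu(L)\x\Z_p^{[L:\Q_p]}$. The field $\Q_p(\zeta_{p^\alpha})$ is totally ramified with Galois group $(\Z/p^\alpha)^\x$, and $1-\zeta_{p^\alpha}$ has norm $p$ for $\alpha\ge1$. The field $\Q_p(\zeta_{p^f-1})$ is the unramified extension of degree $f$. A unit of $\Z_2$ is a square if and only if it is $1$ modulo $8$, and $-1$ is not a norm from $\Q_2(i)$.

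\item\label{A:coh} \emph{Galois cohomology} \cite[chapters X and XIII]{Se}. If $L/J$ is Galois with group $G$, then $H^1(G,L^\x)=0$, and $H^2(G,L^\x)=\mathrm{Br}(L/J)$ is cyclic of order $|G|$. If $L$ is a maximal subfield of a central division algebra $D$ over $J$, the class of the normalizer of $L$ in $D^\x$ is the Brauer class of $D$, so it is a generator. If $G$ is cyclic, $J^\x/N_{L/J}(L^\x)$ has order $|G|$. If $L/J$ is unramified, this quotient is generated by any uniformizer.

\item\label{A:group} \emph{Groups} \cite[chapters III and IV]{Br}. A finite $p$-group whose abelian subgroups are all cyclic is cyclic, or else $p=2$ and it is generalized quaternion. An extension of a finite group $W$ by a module $X$ splits if and only if its class in $H^2(W,X)$ is zero, and $H^1(W,X)$ then classifies the splittings up to $X$-conjugacy. Both groups are killed by $|W|$. If $W=W_p\x W_{p'}$ with $W_p$ a $p$-group and $|W_{p'}|$ prime to $p$, inflation identifies $H^2(W_p,X^{W_{p'}})$ with the $p$-primary part of $H^2(W,X)$. If $W$ is cyclic, $H^2(W,X)\cong X^W/N_W(X)$ naturally in $X$.

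In a profinite group, an open normal pro-$p$ subgroup $S$ of index prime to $p$ has a complement $R$, unique up to conjugation (Schur--Zassenhaus, \cite[theorem 2.3.15]{RZ}). Applying this to $SR'$ shows that any finite subgroup $R'$ of order prime to $p$ is conjugate into $R$.

\item\label{A:rec} \emph{The norm residue symbol} \cite[chapters XIII and XIV]{Se}, used only in chapter \ref{ch:Zn}. Let $L/\Q_p$ be abelian, and let $\sigma$ be an automorphism of order $d$ with fixed field $J$. For $a\in J^\x$ we have $(a,L/J)=(N_{J/\Q_p}(a),L/\Q_p)$. If this symbol is $\sigma^s$, the cyclic algebra $(L/J,\sigma,a)$ has invariant $s/d$. For $w\in\Z_p^\x$, the symbol $(pw,L/\Q_p)$ raises roots of unity of order prime to $p$ to the power $p$, and those of $p$-power order to the power $w^{-1}$.
\end{enumerate}

\chapter*{Notations}
\addcontentsline{toc}{chapter}{Notations}

\begin{tabular}{rl}
$\varpi$ & the central element $pu$\\
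$k$, $n_\alpha$ & the largest integer with $\phi(p^k)\mid n$, and $n/\phi(p^\alpha)$\\
$\mu(J)$, $\zeta_s$ & the roots of unity of $J$, and a primitive $s$-th root of unity\\
$C_s$, $Q_8$, $T_{24}$ & the cyclic, quaternion and binary tetrahedral groups\\
$H_\alpha$, $H_Q$ & the groups of theorem \ref{th:S} ($H_\alpha$ is $G_\alpha$ in \cite{Bu})\\
$F_0$, $L$ & a cyclic group of order $p^\alpha(p^{n_\alpha}-1)$, and the field it generates\\
$G$, $\Nc$ & the Galois group of $L/\Q_p$, and the normalizer of $L$ in $\D_n^\x$\\
$A$, $B$ & the largest admissible subgroups of $L^\x$ and of $\Q_p^\x$\\
$M$, $r$ & the quotient $L^\x/A$, and the index $[v(A):\Z]$\\
$K$, $q$ & the fixed field of $G_{p'}$, and its degree over $\Q_p$
\end{tabular}

\end{document}
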